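\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}

\title[On the local splitting of stationary Finsler spacetimes]{On the local splitting of stationary\\ Finsler spacetimes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finsler spacetime, Killing vector field, stationary splitting, optical metric}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Caponio and Stancarone that characterizes the stationary Finsler spacetimes which are locally a standard stationary, or static, splitting. Both the splitting and its regularity are read off from a single identity for the translations along the Killing field. The proof also shows that the last of the three conditions in the theorem implies the other two. Finally, we prove in a few lines, and without a sign assumption, that the optical metrics of a stationary splitting are Finsler metrics.
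\end{abstract}
\maketitle

\section{Introduction}
In a Finsler spacetime the quadratic form of a Lorentzian metric is replaced by a function $L$ that is only positively homogeneous of degree two. The notion goes back to J.~K.~Beem \cite{Beem}. Static models in which $L$ is not smooth along the time direction were studied by C.~L\"ammerzahl, V.~Perlick and W.~Hasse \cite{LPH} and by E.~Caponio and G.~Stancarone \cite{CS16}, who then introduced their stationary counterparts \cite{CS18}.

A Lorentzian metric with a timelike Killing field $K$ always has a standard form locally (see \cite[Appendix C]{GP} and, for the static case, \cite[Prop.~12.38]{ON}). A function $L$ as above, however, need not be quadratic in the direction of $K$. The main result of \cite{CS18}, Theorem~4.8 there, gives three conditions that together are equivalent to the local form $L=-\Lambda\tau^2+2\omega(v)\tau+F^2(v)$, with $F$ a Finsler metric. Its proof computes the blocks of the fundamental tensor at an arbitrary reference vector, transports a field of reference vectors by the flow of $K$, splits the resulting Lorentzian metric and then recovers $L$.

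The closest later work is by E.~Caponio and D.~Corona \cite[Prop.~7.4]{CC}. They obtain a local product form for $C^1$ Lagrangians with an affine Noether charge, provided that an auxiliary Lagrangian satisfies growth and strong convexity estimates. With R.~Giamb\`o and P.~Piccione \cite[Prop.~2.9]{CCGP}, they verify those estimates for Lorentz-Finsler functions whose charge is linear and whose fundamental tensor has eigenvalues bounded away from zero on each fiber. We also recall that M.~A.~Javaloyes and M.~S\'anchez \cite[Prop.~4.7]{JS} give a local standard form in a wider sense, in which $L$ is not required to be quadratic along $K$.

In this note we prove the whole of \cite[Theorem~4.8]{CS18} from the definitions (Theorem~\ref{main} below). We keep two ideas of that paper: the identity \eqref{key}, which for $\tau=1$ is essentially \cite[Lemma~4.7]{CS18}, and the choice of a small hypersurface orthogonal to $K$ at one point. As in \cite{CC}, we work with $L$ rather than with its Hessian. The simplification comes from using \eqref{key} twice. Restricted to a hypersurface, it is already the required formula for $L$. Read as a statement about the translation $w\mapsto w+K$, it settles the questions of regularity. No auxiliary metric or Lagrangian is then needed, and the signature has to be inspected in one tangent space only, where the Hessian is block diagonal.

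Let us fix the setting. Throughout, $\tilde M$ is a smooth manifold of dimension $n+1\geq 2$, $\mathcal T$ is a line subbundle of $T\tilde M$, and $A:=T\tilde M\setminus\mathcal T$, an open and dense subset of $T\tilde M$.

\begin{dfn}\label{fst}
The triple $(\tilde M,L,A)$ is a \emph{Finsler spacetime} if $L\colon T\tilde M\to\R$ is continuous, smooth on $A$, satisfies $L(\lambda w)=\lambda^2L(w)$ for $\lambda>0$, and its \emph{fundamental tensor}
\[
\tilde g_w(u_1,u_2):=\frac12\frac{\partial^2}{\partial s_1\partial s_2}L(w+s_1u_1+s_2u_2)\Big|_{s_1=s_2=0}
\]
is Lorentzian (non-degenerate, of index $1$) for every $w\in A$.
\end{dfn}

\begin{rmk}
The definition in \cite{CS18} also asks for a timelike vector field, which for us will be $K$, and it intends $A$ to be maximal, which we do not need (see Remark~\ref{maximal}). If $L$ is only $C^3$ on $A$, the proofs below are unchanged and yield $\Lambda$, $\omega$ and $F$ of class $C^3$. In the static case the hypersurface used, being an integral manifold of a $C^3$ distribution, is then $C^4$, and so is its flow box.
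\end{rmk}

\section{Killing vector fields and flow boxes}
Let $(x^i,y^i)$ be natural coordinates on $T\tilde M$. Following \cite{Lovas,CS18}, a smooth vector field $K$ on $\tilde M$ is \emph{Killing} if, on $A$,
\[
(\mathcal L_K\tilde g)_{ij}:=K^h\frac{\partial\tilde g_{ij}}{\partial x^h}
+\frac{\partial K^h}{\partial x^l}y^l\frac{\partial\tilde g_{ij}}{\partial y^h}
+\frac{\partial K^h}{\partial x^i}\tilde g_{hj}
+\frac{\partial K^h}{\partial x^j}\tilde g_{ih}=0,
\]
and it is \emph{timelike} if $L(K)<0$. A Finsler spacetime endowed with a timelike Killing field is called \emph{stationary}.

A \emph{flow box} for $K$ is an identification of an open subset of $\tilde M$ with a product $(-\varepsilon,\varepsilon)\times S$ under which $K=\partial_t$, where $t$ is the first coordinate. If a hypersurface is transversal to $K$ at a point, the flow of $K$ turns a small enough piece $S$ of it around that point into a flow box with $S=\{t=0\}$. In a flow box we write tangent vectors as $(\tau,v)=\tau K+v$, with $v\in TS$. In product coordinates the components of $K$ are constant, so the Killing equation is $\partial_t\tilde g_{ij}=0$. Since $L=\tilde g_{ij}y^iy^j$ by Euler's theorem, it gives
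\begin{equation}\label{killing}
\partial_tL=0\quad\text{on }A.
\end{equation}

\section{The local splitting theorem}
In this section $(\tilde M,L,A)$ is a stationary Finsler spacetime with timelike Killing field $K$, and $[K]$ is the line bundle spanned by $K$. In expressions such as $w+K$, the field is evaluated at the base point of $w$.

\begin{dfn}\label{lss}
The spacetime is \emph{locally a standard stationary splitting} if every point lies in a flow box $(-\varepsilon,\varepsilon)\times S$ in which
\begin{equation}\label{split}
L(\tau,v)=-\Lambda\tau^2+2\omega(v)\tau+F^2(v),
\end{equation}
for a positive function $\Lambda$, a one-form $\omega$ and a Finsler metric $F$ on $S$. It is \emph{locally standard static} if the flow boxes can be chosen with $\omega=0$.
\end{dfn}

Here a Finsler metric is a continuous function $F$ on $TS$, positively homogeneous of degree one, such that off the zero section $F$ is smooth and positive and the fiberwise Hessian of $F^2$ is positive definite.

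Set $\Lambda:=-L(K)>0$, in agreement with \eqref{split}. Whenever $L(z,\cdot):=L|_{T_z\tilde M}$ is differentiable at $K_z$ for every $z\in\tilde M$, we can define a one-form $\theta$ and the \emph{orthogonal distribution} $\mathcal D$ by
\[
\theta(w):=\frac12\frac{d}{ds}L(K+sw)\Big|_{s=0},\qquad \mathcal D:=\ker\theta.
\]
By homogeneity $\theta(K)=-\Lambda\neq0$, so $T\tilde M=\mathcal D\oplus[K]$.

\begin{lem}\label{translation}
Assume that $\mathcal D$ is defined and that $L(u\pm K)=L(u)+L(K)$ for all $u\in\mathcal D$. Then
\begin{equation}\label{key}
L(w+\tau K)=L(w)+2\theta(w)\tau-\Lambda\tau^2\qquad\text{for all }w\in T\tilde M,\ \tau\in\R.
\end{equation}
Moreover $\theta$ and $\Lambda$ are smooth, and $L$ is smooth, with Lorentzian fiberwise Hessian, on an open set that contains $T\tilde M\setminus[K]$ and every fiber $T_z\tilde M$ with $K_z\notin\mathcal T_z$.
\end{lem}

\begin{proof}
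For $u\in\mathcal D$ and $s\neq 0$, the hypothesis applied to $u/|s|$ gives $L(u+sK)=L(u)-\Lambda s^2$, which also holds for $s=0$. Write $w=u+sK$, so that $\theta(w)=-\Lambda s$. Then $L(w+\tau K)-L(w)=-\Lambda(2s\tau+\tau^2)$, which is \eqref{key}.

In particular $4\theta(w)=L(w+K)-L(w-K)$. The condition $w\pm K\in A$ is open and excludes at most two lines in each fiber, so near any point there is a smooth frame of such vectors $w$. Hence $\theta$ and $\Lambda=-\theta(K)$ are smooth.

Thus, by \eqref{key}, $L(w)$ and $L(w+K)$ differ by a smooth, fiberwise affine function. It follows that $L$ is smooth, with Lorentzian Hessian, on $A\cup(A-K)$. The complement of this set in $T_z\tilde M$ is $\mathcal T_z\cap(\mathcal T_z-K_z)$, which is $[K_z]$ if $K_z\in\mathcal T_z$ and is empty otherwise.
\end{proof}

\begin{thm}\label{main}
A stationary Finsler spacetime $(\tilde M,L,T\tilde M\setminus\mathcal T)$ with timelike Killing field $K$ is locally a standard stationary splitting if and only if
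\begin{itemize}
\item[$(a)$] $L\in C^1(T\tilde M)\cap C^2(T\tilde M\setminus\mathcal T)$, and $K_z\in\mathcal T_z$ whenever $L(z,\cdot)$ fails to be twice differentiable on $T_z\tilde M$;
\item[$(b)$] $L(K)=L(-K)$;
\item[$(c)$] $L(w\pm K)=L(w)+L(K)$ for all $w\in\mathcal D$.
\end{itemize}
It is locally standard static if and only if, in addition, $\mathcal D$ is integrable. In both statements, $(a)$ and $(b)$ may be replaced by the sole requirement that $\mathcal D$ be defined.
\end{thm}

\begin{proof}
($\Rightarrow$) By homogeneity, $F^2$ is $C^1$ on $TS$, with zero differential along the zero section. So \eqref{split} shows that $L$ is $C^1$, that $\theta=\omega-\Lambda\,dt$, and that
\[
L(\tau\pm1,v)=L(\tau,v)\pm2\theta(\tau,v)-\Lambda.
\]
This gives $(c)$. Condition $(b)$ is $(c)$ at $w=0$, and the last clause of $(a)$ follows from Lemma~\ref{translation}. If $\omega=0$, then $\mathcal D=\ker dt$ is integrable.

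($\Leftarrow$) Assume only that $\mathcal D$ is defined and that $(c)$ holds. Given $z\in\tilde M$, take a flow box over a hypersurface $S\ni z$ with $T_zS=\mathcal D_z$; if $\mathcal D$ is integrable, let $S$ be an integral manifold. By Lemma~\ref{translation}, $L$ is smooth on $\{v\neq0\}$, so \eqref{killing} extends to this set by density. Hence $L$ does not depend on $t$ there, nor, by continuity, anywhere in the box. Now \eqref{key}, with $w=v\in TS$, reads
\[
L(\tau,v)=-\Lambda\tau^2+2\omega(v)\tau+L_0(v),\qquad \omega:=\theta|_{TS},\quad L_0:=L|_{TS}.
\]
Here $\omega_z=0$, and $\omega\equiv0$ in the integrable case.

It remains to see that $L_0$ is the square of a Finsler metric near $z$. For $v\in TS\setminus0$, let $g_v$ be half the fiberwise Hessian of $L_0$. If $v\in T_zS\setminus\{0\}$, half the Hessian of $L$ at $(0,v)$ is $-\Lambda\,dt^2+g_v$. This form is Lorentzian by Lemma~\ref{translation}, so $g_v$ is positive definite. Since $g_v$ is continuous and $0$-homogeneous in $v$, and the sphere of directions at $z$ is compact, we can shrink $S$ so that $g_v$ is positive definite for all $v\in TS\setminus0$. Then $L_0(v)=g_v(v,v)>0$ for $v\neq0$, and $F:=\sqrt{L_0}$ is a Finsler metric.
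\end{proof}

\begin{rmk}\label{maximal}
In \cite[Def.~4.4]{CS18} the notion of a local splitting is formulated with $\mathcal T=[K]$. This adds nothing to what has to be proved. If $A$ is the maximal open subset of $T\tilde M\setminus0$ on which $L$ is smooth with Lorentzian Hessian, then $(c)$ forces $\mathcal T=[K]$ by Lemma~\ref{translation}. If $A$ is not maximal, the same lemma allows us to replace $\mathcal T$ by $[K]$, and $K$ remains Killing by density.
\end{rmk}

\section{The optical metrics}
The other theorem of \cite{CS18} concerns the functions $L=-\Lambda\tau^2+2B(v)\tau+F^2(v)$ on $T(\R\times M)$. Here $\Lambda$ is a smooth positive function on $M$, $F$ is a Finsler metric, and $B\colon TM\to\R$ is positively homogeneous of degree one and smooth off the zero section. The roots of $L(\cdot,v)$ are $F_B(v)$ and $-F_B^-(v)$, where
\[
F_B:=\frac{B+\sqrt{B^2+\Lambda F^2}}{\Lambda},\qquad F_B^-:=F_{-B}.
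\]
In \cite[Theorem~5.1]{CS18} the following is proved under the further assumption that, on each tangent space, $B$ is either linear or non-negative (resp.\ non-positive). We differentiate the equation of the light cone instead of its solution. This is a direct form of the passage from strongly convex cones to Finsler metrics described in \cite[\S2]{JS}.

\begin{thm}\label{optical}
If the fiberwise Hessian of $B$ is positive (resp.\ negative) semi-definite on $TM\setminus0$, then $F_B$ (resp.\ $F_B^-$) is a Finsler metric.
\end{thm}

\begin{proof}
It suffices to treat $f:=F_B$. This function is positively homogeneous of degree one, is smooth and positive off the zero section, and satisfies $\Lambda f^2=2Bf+F^2$. Fix $v\neq0$, and denote fiberwise differentials and Hessians at $v$ by $d$ and $d^2$. Differentiating the last equation twice in a direction $u\in\ker df$, $u\neq0$, we get
\[
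(\Lambda f-B)\,d^2f(u,u)=f\,d^2B(u,u)+\tfrac12d^2(F^2)(u,u)>0.
\]
As $\Lambda f-B=\sqrt{B^2+\Lambda F^2}>0$, we have $d^2f(u,u)>0$. By homogeneity, $df(v)=f>0$ and $d^2f(v,\cdot)=0$. So every vector has the form $av+u$ with $u\in\ker df$, and
\[
\tfrac12d^2(f^2)(av+u,av+u)=a^2f^2+f\,d^2f(u,u),
\]
which is positive unless $a=0$ and $u=0$.
\end{proof}

\section{Conclusions}
A stationary Finsler spacetime splits locally exactly when it satisfies the Pythagorean condition $(c)$. Written as \eqref{key}, this condition provides the form of $L$, the smoothness of its coefficients and the position of its singular directions. The Killing equation serves only to remove the dependence on $t$, and the signature only to make $F$ a Finsler metric near a point. For the optical metrics, convexity or concavity of $B$ is enough. For instance, Theorem~\ref{optical} applies to $B=\pm(\omega+F_1)$ for any Finsler metric $F_1$ and any one-form $\omega$, with no bound on the size of $\omega$.

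\end{document}
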